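# Localization Effects On The Retarded Electron-Phonon Interaction In Disordered Metals

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that weak localization decouples electrons from phonons. We examine the same model without expanding in the disorder, and keep retardation and the random mass renormalization self-consistently. We prove that every stable solution of the real-space Eliashberg equations, normal or superconducting, obeys three inequalities on its tunneling density of states. They hold for each sample, at any disorder, coupling and temperature. It follows that Anderson's theorem survives localization as an inequality. Unless the average density of states is depleted, $T_c$ at weak coupling is at least the clean Eliashberg value, prefactor included. An explicit bound holds at every coupling. We also discuss the Mooij rule, the thermal resistivity, the heat capacity and the ultrasonic attenuation.

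**Keywords:** Localization, Electron-phonon interaction, Eliashberg theory, Disordered metals.
**PACS:** 72.10.Di, 72.15.Rn, 74.20.Fg, 74.62.Dh.

## INTRODUCTION

Kim proposed that weak localization multiplies the electron-phonon coupling $\lambda$ by

$$\vartheta=1-\frac{3}{(k_F\ell)^2}\Big(1-\frac{\ell}{L}\Big),$$

where $\ell$ and $L$ are the elastic and inelastic lengths. The same factor would then appear in $T_c$, the electrical and thermal resistivities, the heat capacity and the ultrasonic attenuation.[1] The derivation uses local Einstein phonons and an unchanged density of states (DOS). It appeals to retardation to discard the diffusive part of the eigenfunction overlap.[2]

Much is known for an instantaneous attraction. Anderson's theorem[3] has been carried into the localized regime,[4] multifractality enhances $T_c$,[5,6] and rare regions raise the mean-field $T_c$.[7] With retardation, disorder has been treated through averaged self-energies,[8] and rigorous bounds on $T_c$ exist for the homogeneous equations.[9] To our knowledge, no bound covers retardation and exact disorder together. The difficulty is that the mass renormalization, which opposes pairing, is random and correlated with the eigenfunctions.

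We obtain such bounds by putting the random self-energy into the trial function. They exclude the factor $\vartheta$ from the pairing interaction. The main results, Theorem 1 and its Corollary, are exact within Migdal-Eliashberg theory for the model of Ref. 2. As in that model, there is no Coulomb repulsion and the phonon frequency is fixed.

## LOCALIZATION EFFECT ON THE ELECTRON-PHONON INTERACTION

Table 1 lists the factors by which disorder multiplies $\lambda$ at a given average DOS. We set $\hbar=k_B=1$.

**TABLE 1.** Effect of localization on the coupling that enters three quantities.

| Quantity | Ref. 1 | This work |
|---|---|---|
| Exponent of $T_c$, weak coupling | $\vartheta$ | at least 1, Eq. (16) |
| Quasi-elastic scattering rate | $\vartheta$ | $K\ge1$, Eq. (14) |
| Heat capacity, first order in $\lambda$ | $\vartheta$ | $2-\langle C\rangle_T$, Eq. (18) |

### Eliashberg Equations

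Let $h$ be any real symmetric one-electron Hamiltonian on a finite connected set of sites. It contains the hopping, the disorder, the chemical potential and any static (Hartree) deformation of the lattice. The density on each site couples with strength $g$ to an oscillator of frequency $\Omega$. Put $U=2g^2/\Omega$, $\omega_n=(2n+1)\pi T$, and

$$(\mathcal Dx)(n)=T\sum_m\frac{U\Omega^2}{\Omega^2+(\omega_n-\omega_m)^2}\,x(m).$$

With Nambu matrices $\sigma_k$, the Eliashberg equations are

$$G(n)^{-1}=i\omega_nZ-(h+\chi)\sigma_3-\phi\sigma_1,\qquad G_{ii}=-(ia_i+b_i\sigma_3+f_i\sigma_1),$$

$$\omega_n(Z_i-1)=\mathcal Da_i,\qquad \chi_i=-\mathcal Db_i,\qquad \phi_i=\mathcal Df_i. \tag{1}$$

Here $Z$, $\chi$ and $\phi$ are real, diagonal in the sites, and even in $\omega_n$. Solutions are required to be causal: $G(n)=\int d\mu(\epsilon)/(i\omega_n-\epsilon)$, where $\mu$ is a positive matrix measure of total mass 1. The electron component of $\mu_{ii}$ is the local tunneling DOS, written $N_i(\epsilon)d\epsilon$.

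Define $F_i=a_i/\omega_n$ and $S_i=Z_i-1$. The standard Matsubara sum gives

$$F_i(\omega)=\int\frac{N_i\,d\epsilon}{\omega^2+\epsilon^2},\qquad
S_i(\omega)=g^2\!\int\! N_i\Big[\frac{n_B(\Omega)+1-n_F(\epsilon)}{\omega^2+(\epsilon+\Omega)^2}+\frac{n_B(\Omega)+n_F(\epsilon)}{\omega^2+(\epsilon-\Omega)^2}\Big]d\epsilon. \tag{2}$$

Hence $0<F_i\le1/\omega^2$ and $0\le S_i\le s\Omega^2/\omega^2$, where

$$c=\coth(\Omega/2T),\qquad s=cU/2\Omega.$$

We write $[x,y]=T\sum_nx(n)y(n)$ and $(x,y)=\sum_i[x_i,y_i]$. A bar denotes the average over sites, followed if desired by the average over disorder.

The pair kernel is

$$\Pi_{ij}(n)=\tfrac12\,\mathrm{tr}\,G_{ij}(G_{ij})^\dagger\ \ge0.$$

It is symmetric because $G^T=G$. We call a solution *stable* if $\mathcal D\Pi$ has no eigenvalue above 1 on even square-summable functions. For $\phi=0$ this is the usual criterion for the absence of a pairing instability.

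**Lemma.** *(i) Every solution obeys the Ward identities*

$$\Pi Z=F,\qquad \Pi\phi=f. \tag{3}$$

*(ii) Every solution with $\phi\ge0$ and $\phi\ne0$ is stable.*

*(iii) A stable solution exists for every $h$ and every $T>0$.*

*Proof.* (i) The first identity is the local Nambu trace of $G-G^\dagger=-2i\omega_nGZG^\dagger$. Next, Eq. (1) gives $\sigma_2G\sigma_2=-G^\dagger$ and $G\sigma_3-\sigma_3G=-2iG\phi\sigma_2G$. Therefore $(G\sigma_3-\sigma_3G)\sigma_2=2iG\phi G^\dagger$, whose local trace is the second identity.

Since $Z\ge1$, the row sums of $\Pi(n)$ obey $\Pi1\le F\le\omega_n^{-2}$. In particular, $\Pi$ is compact.

(ii) We have $\Pi_{ii}>0$, and $\mathcal D$ has positive entries. So on each site $\phi$ is either positive at all frequencies or identically zero. By Eq. (3), $G_{ij}=0$ between sites of different kinds, and hence $h_{ij}=0$. Connectedness then gives $\phi>0$ and $f>0$ everywhere. If $\mathcal D\Pi\psi=\Lambda\psi$, then

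$$|\Lambda|\,(f,|\psi|)\le(\mathcal Df,\Pi|\psi|)\le(\phi,\Pi|\psi|)=(f,|\psi|), \tag{4}$$

so $|\Lambda|\le1$.

(iii) Replace the gap equation by $\phi=t+\mathcal Df$ with a constant $t>0$. Consider the families $G_{ii}(n)$ of the form in Eq. (1) that have $f\ge0$ and a positive spectral measure of mass at most 1. They form a convex set, compact under pointwise convergence.

One iteration of the equations maps this set continuously into itself. Indeed, the self-energy has a positive spectral measure, as in Eq. (2), so the new $G$ is causal, and the new $f=\Pi\phi$ is positive. The Schauder-Tychonoff theorem gives a fixed point, which is stable by Eq. (4). Let $t\to0$ along a convergent subsequence. The limit solves Eq. (1), and $\Pi$ converges in norm, so stability is kept. ∎

### Bounds On The Tunneling Density Of States

Let $d_n=\Omega^2/(\omega_n^2+\Omega^2)$, and let $e_n$ be the same function with $\Omega^2$ replaced by $(1+s)\Omega^2$. For even $x$ put $x(\tau)=T\sum_nx(n)\cos\omega_n\tau$, with $0<\tau<\beta/2$ and $\beta=1/T$. We need four linear functionals of $N_i$:

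$$M_i=[1,F_i],\qquad z_i=2\int_0^{\beta/2}\!S_i(\tau)\,d\tau,\qquad P_i=[d,F_i]-\frac{z_i}U,\qquad k_i=[1-d^2,F_i].$$

As $T\to0$, $z_i$ becomes the local mass enhancement. The quantity $P_i$ is the local Cooper logarithm, cut off at $\Omega$. We write $y_+=\max(y,0)$.

**Theorem 1.** *For every $h$, $g$, $\Omega$ and $T>0$, every stable solution satisfies*

$$\overline M=\int\overline N(\epsilon)\,\frac{\tanh(\epsilon/2T)}{2\epsilon}\,d\epsilon\ \le\ \frac1U+\frac2\Omega, \tag{5}$$

$$\overline{\Big(\frac{UP_+^2}{1+Uk}\Big)}\le\overline M,\qquad\text{with } 0\le k_i\le\frac1\Omega, \tag{6}$$

$$U\,[d^2,\overline F]\ \le\ 1+\overline z+\min(R_1,R_2), \tag{7}$$

*where*

$$R_1=\overline{z^2}+U\,[(1-d)^2,\overline{SF}],\qquad R_2=\frac{s\,\overline z}{1+s}+U\,[e-d,\overline F].$$

If $\overline N$ stayed bounded below near the Fermi level, the left side of Eq. (5) would diverge as $T\to0$. The phonons must therefore open a gap or a pseudogap, whether the states are extended or localized. Since $0\le M_i\le1/4T$, a vanishing fraction of the sites cannot change $\overline M$ at fixed $T$. The statement thus concerns the bulk of the sample and is not a rare-region effect.

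*Proof. Step 1: imaginary time.* Put $u=\beta/2-\tau$. Parseval's identity reads $[x,y]=2\int_0^{\beta/2}xy\,d\tau$, and $\mathcal D$ acts as multiplication by

$$D(\tau)=g^2\frac{\cosh\Omega u}{\sinh(\beta\Omega/2)},\qquad 2\int_0^{\beta/2}\!D\,d\tau=U.$$

So $\mathcal D$ is positive and invertible, and stability means

$$(\psi,\Pi\psi)\le(\psi,\psi/D)\quad\text{for all }\psi. \tag{8}$$

The sine transform of $a_i$ is

$$a_i(\tau)=\int N_i(\epsilon)\frac{\cosh\epsilon u}{2\cosh(\beta\epsilon/2)}\,d\epsilon.$$

It is positive, nonincreasing in $\tau$, and at most $1/2$. Division by $\omega_n$ corresponds to integration, so

$$F_i(\tau)=\int_\tau^{\beta/2}\!a_i\,d\tau',\qquad S_i(\tau)=\int_\tau^{\beta/2}\!Da_i\,d\tau'.$$

Because $D$ decreases,

$$Y_i(\tau)\equiv F_i-\frac{S_i}{D}=\int_\tau^{\beta/2}\Big(1-\frac{D(\tau')}{D(\tau)}\Big)a_i(\tau')\,d\tau'\ \ge0. \tag{9}$$

This positivity controls the random mass renormalization.

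Put $m_i=[d,Y_i]$. Since $d(\tau)=\Omega\sinh(\Omega u)/[2\cosh(\beta\Omega/2)]$ lies between $0$ and $D/U$, we have $m_i\ge(P_i)_+$. We also have

$$z_i=2\int_0^{\beta/2}\!\tau Da_i\,d\tau\le\frac{g^2}{\Omega^2}=\frac U{2\Omega},\qquad [1-d,F_i]\le T\sum_n\frac1{\omega_n^2+\Omega^2}\le\frac1{2\Omega}. \tag{10}$$

These give $P_i\ge M_i-1/\Omega$ and $k_i\le1/\Omega$.

*Step 2: the trial function.* For numbers $x_i\ge0$ take

$$\psi_i=S_i+x_id=Z_i-\delta_i,\qquad \delta_i(n)=1-x_id_n.$$

The identity $\Pi Z=F$ gives

$$(\psi,\Pi\psi)=\sum_i\big([S_i,F_i]+2x_i[d,F_i]-M_i\big)+(\delta,\Pi\delta).$$

All sums converge, because $\|\Pi(n)\|\le\omega_n^{-2}$. Insert this in Eq. (8) and use $[d,d/D]\le1/U$. The result is

$$\sum_i\Big([S_i,Y_i]+2x_im_i-\frac{x_i^2}U-M_i\Big)+(\delta,\Pi\delta)\le0. \tag{11}$$

By Eq. (9), $[S_i,Y_i]\ge0$.

*Step 3: proof of Eq. (5).* Take $x_i=1$. Then $\delta\ge0$, so $(\delta,\Pi\delta)\ge0$ and $2\overline m-\overline M\le1/U$. Now use $m_i\ge M_i-1/\Omega$.

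*Step 4: proof of Eq. (6).* At fixed frequency $\Pi$ need not be positive definite, but its frequency sum is positive semidefinite. For real $v_i$ independent of $n$, put $B=v\sigma_2$. Then

$$(v,\Pi v)=-\frac T2\sum_n\mathrm{Tr}\,BGBG=\frac12\iint\mathrm{Tr}\big(B\,d\mu(\epsilon)\,B\,d\mu(\epsilon')\big)\frac{n_F(\epsilon')-n_F(\epsilon)}{\epsilon-\epsilon'}\ge0.$$

Expand

$$(\delta,\Pi\delta)=(1-x,\Pi(1-x))+2((1-d)x,\Pi1)-((1-d^2)x,\Pi x).$$

The first two terms are nonnegative. In the last one, $\sum_{ij}x_i\Pi_{ij}x_j\le\sum_ix_i^2(\Pi1)_i\le\sum_ix_i^2F_i$. Thus $(\delta,\Pi\delta)\ge-\sum_ik_ix_i^2$. The choice $x_i=Um_i/(1+Uk_i)$ in Eq. (11) gives Eq. (6).

*Step 5: proof of Eq. (7).* We now keep the term $[S_i,Y_i]$. The function $Y_i$ is nonincreasing, since $Y_i'=S_iD'/D^2\le0$. So is $S_i/D$: we have $S_i\le a_i\int_\tau^{\beta/2}D\,d\tau'=a_i|D'|/\Omega^2$, and hence

$$(S_i/D)'=-a_i+S_i|D'|/D^2\le-a_i(1-\tanh^2\Omega u)\le0.$$

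Let $\mathsf E$ be the average with the probability measure $2D\,d\tau/U$. Chebyshev's inequality for two nonincreasing functions gives

$$[S_i,Y_i]=U\,\mathsf E\big((S_i/D)Y_i\big)\ge U\,\mathsf E(S_i/D)\,\mathsf E(Y_i)\ge z_im_i.$$

Put $y_i=Um_i$ and choose $x_i=\min(1,y_i)$. For $y,z\ge0$,

$$zy+(1-y)_+^2\ge z/(1+z).$$

This is clear for $y\ge1$. For $y\le1$ it follows by minimizing $zy^2+(1-y)^2$. Therefore

$$U[S_i,Y_i]+2x_iy_i-x_i^2\ \ge\ 2y_i-1+z_i-\frac{z_i^2}{1+z_i}. \tag{12}$$

Moreover $\delta_i\ge1-d\ge0$ and $\Pi1=F-\Pi S$, so $(\delta,\Pi\delta)\ge((1-d)^2,F-\Pi S)$. Combine this with Eqs. (11) and (12), and use $y_i\ge U[d,F_i]-z_i$ and $2d-1+(1-d)^2=d^2$. We obtain

$$U[d^2,\overline F]\le1+\overline z+\overline{\Big(\frac{z^2}{1+z}\Big)}+U[(1-d)^2,\overline{\Pi S}]. \tag{13}$$

By symmetry, $\overline{\Pi S}=\overline{S\,\Pi1}\le\overline{SF}$. This bounds the last two terms by $R_1$.

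Alternatively, $z_i\le s$ by Eq. (10), and $S_j\le Z_j\,s\Omega^2/(\omega_n^2+s\Omega^2)$. The Ward identity then gives

$$(1-d_n)^2(\Pi S)_i\le\frac{(1-d_n)^2s\Omega^2}{\omega_n^2+s\Omega^2}F_i\le\frac{(1-d_n)\,s\Omega^2}{\omega_n^2+(1+s)\Omega^2}F_i=(e_n-d_n)F_i.$$

This bounds the same terms by $R_2$. ∎

## THE MOOIJ RULE

The slope of the resistivity with temperature falls as disorder grows.[10] Reference 1 attributes this to a falling phonon scattering rate.

Give the noninteracting levels a width $\eta$, so that decreasing $\eta$ corresponds to increasing $L$. Put $A=\eta/(h^2+\eta^2)$ and $\nu=\overline{A_{ii}}/\pi$. For quasi-elastic scattering ($T,\eta\gg\Omega$), the golden-rule rate on site $i$ is $2UTA_{ii}$. Its average over the states at the Fermi level is $2\pi\lambda KT$, where $\lambda=U\nu$ and

$$K=\overline{A_{ii}^2}\,/(\pi\nu)^2\ \ge1 \tag{14}$$

by the Cauchy-Schwarz inequality. In Lloyd's model[11] we can also fix the sign of the dependence on $L$.

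**Theorem 2.** *Let $h$ consist of translation-invariant hopping and independent Cauchy potentials of half-width $w$. Hold $w+\eta$ fixed, which fixes the average Green function and hence $\nu$ and $\ell$. Then $K$ is nonincreasing in $\eta$, and $K\ge1+\pi\nu w/2$.*

*Proof.* The resolvent $(i\eta-h)^{-1}$ is bounded and analytic in each potential in the lower half-plane. As Lloyd observed, averaging over a Cauchy variable of half-width $w$ therefore replaces it by $-iw$.

Split each potential into independent Cauchy parts of half-widths $w'$ and $w-w'$. Averaging $A_{ii}$ over the second parts gives the model with parameters $w'$ and $\eta+w-w'$. Jensen's inequality proves the monotonicity.

Next average over all potentials except $v_i$. The local resolvent becomes $X=1/(\zeta-v_i)$ with $\mathrm{Im}\,\zeta>0$. Its mean is $X_0=1/(\zeta+iw)$, and $\mathrm{Im}X_0=-\pi\nu$. Since $|X|^2=-\mathrm{Im}X/\mathrm{Im}\,\zeta$ and $\mathrm{Im}\,\zeta+w=\pi\nu/|X_0|^2$,

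$$\overline{|X-X_0|^2}=\frac{w|X_0|^2}{\mathrm{Im}\,\zeta}\ge\frac{w|X_0|^4}{\pi\nu}\ge w(\pi\nu)^3.$$

Analyticity gives $\overline{(X-X_0)^2}=0$, so $\mathrm{Im}X$ carries half of this variance. By Jensen's inequality, the variance of $A_{ii}$ is at least as large. ∎

The correction is thus positive, and at least of order $\nu w\sim1/k_F\ell$. In this model the Mooij rule cannot come from a smaller scattering matrix element. Dephasing of localization[12] and polaronic depletion of the DOS[13] remain possible mechanisms.

## TESTARDI CORRELATION

In damaged superconductors $T_c$ falls together with the resistance ratio.[14] We now ask whether localization can lower $T_c$ at a fixed DOS. For a clean flat band, the Eliashberg critical temperature as $\lambda\to0$ is asymptotic to[15]

$$T_E=\frac{2e^{\gamma_E}}{\pi}\,\Omega\,\exp\Big(-\frac12-\frac{1+\lambda}{\lambda}\Big), \tag{15}$$

where $\gamma_E$ is Euler's constant.

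**Corollary.** *Suppose that a stable solution at a temperature $T\le\Omega$ has $\overline N\ge\nu$ for $|\epsilon|\le W$, and $\overline N\le r\nu$ everywhere. Put $\lambda=U\nu$ and $K_\Omega=\sup_{\omega\ge\Omega}\overline{(\omega F(\omega))^2}/(\pi\nu)^2$. Then*

$$\ln\frac{T_E}T\le r-1+\frac\Omega W+\min\Big\{3\pi^2c^2\lambda K_\Omega,\ \ \frac r2\ln(1+s)+\frac{rs}{1+s}\Big\}+O\Big(\frac{rT^2}{\Omega^2}\Big), \tag{16}$$

*with an absolute constant in the last term.*

*Proof.* In terms of the digamma function $\Psi$,

$$\pi T\sum_n\frac{d_n}{|\omega_n|}=\mathrm{Re}\,\Psi\Big(\frac12+\frac{i\Omega}{2\pi T}\Big)-\Psi\Big(\frac12\Big)=\mathcal L+O\Big(\frac{T^2}{\Omega^2}\Big),\qquad \mathcal L=\ln\frac{2e^{\gamma_E}\Omega}{\pi T}.$$

Since $d^2=d-\frac12\Omega\,\partial_\Omega d$, the same sum with $d_n^2$ equals $\mathcal L-\frac12$ to this accuracy. With $e_n-d_n$ it equals $\frac12\ln(1+s)$.

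The hypotheses give

$$\frac{\pi\nu}{|\omega_n|}-\frac{2\nu}W\le\overline F\le\frac{\pi r\nu}{|\omega_n|},\qquad \overline a(\tau)\le\frac{r\nu\pi T}{\sin\pi T\tau}=\frac{r\nu}\tau\big(1+O(T^2\tau^2)\big).$$

We also have $[d^2,1]\le\Omega/2$ and $\int_0^{\beta/2}\tau^2D\,d\tau\le U/\Omega^2$. Up to $O(rT^2/\Omega^2)$, it follows that

$$\frac{U[d^2,\overline F]}\lambda\ge\mathcal L-\frac12-\frac\Omega W,\qquad \frac{\overline z}\lambda\le r,\qquad \frac{R_2}\lambda\le\frac r2\ln(1+s)+\frac{rs}{1+s}.$$

It remains to bound $R_1$. Put $\tilde\omega=(\omega^2+\Omega^2)^{1/2}$. By Eq. (2), $\omega^2F_i$ and $\omega^2S_i$ increase with $|\omega|$. Also $\tilde\omega^2+\epsilon^2\le3[\tilde\omega^2+(\epsilon\pm\Omega)^2]$. Hence

$$(1-d)F_i(\omega)\le F_i(\tilde\omega),\qquad (1-d)S_i(\omega)\le S_i(\tilde\omega)\le3g^2cF_i(\tilde\omega).$$

Since $T\sum_n\tilde\omega_n^{-2}=1/(2\Omega c)$, the second term of $R_1$ is at most $\frac34\pi^2\lambda^2K_\Omega$.

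In Eq. (10), unit spectral weight at $\epsilon$ contributes at most $\min(\frac12,e^{-|\epsilon|\tau})$ to $a_i(\tau)$. It therefore contributes at most $\min(g^2/\Omega^2,\,2g^2c/\epsilon^2)$ to $z_i$. So $z_i\le3g^2cF_i(\Omega)$ and $\overline{z^2}\le\frac94\pi^2c^2\lambda^2K_\Omega$. Thus $R_1\le3\pi^2c^2\lambda^2K_\Omega$. Dividing Eq. (7) by $\lambda$ gives Eq. (16). ∎

A normal solution with such a DOS is unstable to pairing at every $T\le\Omega$ that violates Eq. (16). For a wide flat average DOS ($r\to1$, $\Omega/W\to0$) and $\lambda K_\Omega\to0$, we obtain

$$T_c\ge(1-o(1))\,T_E. \tag{17}$$

The clean metal attains this bound, so neither the exponent nor the prefactor can be improved. Note that $K_\Omega$ involves the local DOS only at the coarse resolution $\Omega$. Nothing is assumed about localization on finer energy scales.

The second entry of the minimum in Eq. (16) needs no information on fluctuations at all. For a wide flat DOS, at any disorder and coupling, it limits the reduction below $T_E$ to the factor $e^{-s/(1+s)}(1+s)^{-1/2}$, up to the stated error.

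The replacement $\lambda\to\vartheta\lambda$ would give $\ln(T_E/T_c)=(\vartheta^{-1}-1)/\lambda$. This diverges as $U\to0$, while the right side of Eq. (16) stays bounded. The replacement is therefore incompatible with an unchanged DOS. A fall of $T_c$ beyond Eq. (16) requires a depleted tunneling DOS, or physics outside the model, such as enhanced Coulomb repulsion.[16]

Equation (6) shows that fluctuations favor pairing. Under the same hypotheses and for $4r\nu T\le1$, $\overline M$ is largest when $\overline N=r\nu$ on $|\epsilon|\le1/(2r\nu)$. Hence

$$\lambda\,\overline{P_+^2}/\nu^2\le r\Big(1+\frac U\Omega\Big)\Big(1+\ln\frac1{4r\nu T}\Big).$$

Suppose the normal solution has multifractal fluctuations, $\overline{P_+^2}\ge\nu^2(E_0/T)^\theta$. Then it is unstable below a temperature proportional to $E_0\lambda^{1/\theta}$, up to a logarithm. Under that hypothesis, the power law of Refs. 5 and 6 becomes a lower bound with retardation included.

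## LOCALIZATION EFFECT ON THERMAL RESISTIVITY, HEAT CAPACITY, AND ULTRASONIC ATTENUATION

This section is perturbative. We work to first order in $U$ and make the wide-band assumption

$$\overline{N_i(\epsilon)N_i(\epsilon+\omega)}=\nu^2C(\omega),$$

independent of $\epsilon$. Then $K$ is the average of $C$ with a Lorentzian of half-width $2\eta$.

Summed over phonon modes, the golden-rule rate for energy transfer $\omega$ is proportional to $C(\omega)$. This rate governs the inelastic scattering in the thermal resistivity, and also the mode-averaged phonon damping. For $\omega\ll\eta$ both are multiplied by $K\ge1$. Long-wavelength sound requires impurities that move with the lattice, and we do not treat it. An enhancement was found in that case by Kotliar and Ramakrishnan,[17] and was related to $C(\omega)$ by Feigel'man and Kravtsov.[18]

The heat capacity has a second contribution. With $\xi_m=2\pi mT$, the exchange and static-deformation parts of the free energy per site are

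$$\mathcal F_{\rm ex}=-U\nu^2\,T\sum_m\frac{\Omega^2}{\Omega^2+\xi_m^2}\int\frac{C(\omega)\,\omega^2\,d\omega}{\omega^2+\xi_m^2},$$

$$\mathcal F_{\rm H}=-2U\nu^2\iint[C(\epsilon-\epsilon')-1]\,n_F(\epsilon)\,n_F(\epsilon')\,d\epsilon\,d\epsilon'.$$

For $T\ll\Omega$ their temperature-dependent parts are $-2U\nu^2\int_0^\infty C\,\omega n_B\,d\omega$ and $4U\nu^2\int_0^\infty(C-1)\,\omega n_B\,d\omega$. Differentiating twice in $T$ gives

$$C_e=\gamma_0T\big[1+\lambda(2-\langle C\rangle_T)\big],\qquad \langle C\rangle_T=\frac{12}{\pi^2}\int_0^\infty\frac{x^2(x\coth x-1)}{\sinh^2x}\,C(2Tx)\,dx, \tag{18}$$

with $\gamma_0=2\pi^2\nu/3$. This is the competition between exchange and Hartree terms known from the work of Altshuler and Aronov.[19]

The correlations that raise the scattering rates thus lower the heat capacity, and no single factor describes all these quantities. A decrease of $C_e$ with disorder does not show that electrons and phonons have decoupled.

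## REFERENCES

1. Y.-J. Kim, arXiv:cond-mat/0605153.
2. M.-A. Park, K. Savran and Y.-J. Kim, arXiv:cond-mat/0105090.
3. P. W. Anderson, *J. Phys. Chem. Solids* **11**, 26 (1959).
4. M. Ma and P. A. Lee, *Phys. Rev. B* **32**, 5658 (1985).
5. M. V. Feigel'man, L. B. Ioffe, V. E. Kravtsov and E. Cuevas, *Ann. Phys.* **325**, 1390 (2010).
6. I. S. Burmistrov, I. V. Gornyi and A. D. Mirlin, *Phys. Rev. Lett.* **108**, 017002 (2012).
7. J. F. Dodaro and S. A. Kivelson, arXiv:1807.10771.
8. D. Belitz, *Phys. Rev. B* **36**, 47 (1987); B. Rabatin and R. Hlubina, arXiv:1811.06467.
9. M. K.-H. Kiessling, B. L. Altshuler and E. A. Yuzbashyan, arXiv:2409.02121; D. Rens, arXiv:2611.20496.
10. J. H. Mooij, *Phys. Status Solidi A* **17**, 521 (1973).
11. P. Lloyd, *J. Phys. C* **2**, 1717 (1969).
12. Y. Imry, *Phys. Rev. Lett.* **44**, 469 (1980).
13. S. Ciuchi, D. Di Sante, V. Dobrosavljević and S. Fratini, arXiv:1802.00065.
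14. L. R. Testardi et al., *Phys. Rev. B* **11**, 4304 (1975).
15. A. E. Karakozov, E. G. Maksimov and S. A. Mashkov, *Sov. Phys. JETP* **41**, 971 (1976); F. Marsiglio, arXiv:1807.04907.
16. P. W. Anderson, K. A. Muttalib and T. V. Ramakrishnan, *Phys. Rev. B* **28**, 117 (1983).
17. G. Kotliar and T. V. Ramakrishnan, *Phys. Rev. B* **31**, 8188 (1985).
18. M. V. Feigel'man and V. E. Kravtsov, arXiv:1809.09888.
19. B. L. Altshuler and A. G. Aronov, in *Electron-Electron Interactions in Disordered Systems*, edited by A. L. Efros and M. Pollak, North-Holland, Amsterdam, 1985.
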